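\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lr}{\Lambda_{\mathrm r}}
\newcommand{\Hf}{\mathcal H^{f}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hausdorff measures of radial limit sets]{Hausdorff Measures of Radial Limit Sets and Random Walks on Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

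\begin{abstract}
Let $\Phi$ be a symmetric conformal graph directed Markov system associated to the free group $\F_d$, and let $N$ be a non-trivial normal subgroup. For gauge functions $f$ satisfying a concavity condition, we prove that the radial limit set of $N$ has zero $\Hf$-measure exactly when $\sum_{h\in N}f(c_\Phi(h))$ converges. We relate this series to the random walk on $\F_d/N$. Power gauges give back Jaerisch's theorem that the radial limit set has full dimension $\delta$ exactly when $\F_d/N$ is amenable. The gauge $r^\delta(\log 1/r)^a$ gives positive measure exactly when $\F_d/N$ has polynomial growth of degree at most $2a+2$. None of symmetry, normality and concavity can be dropped, but without symmetry the law survives up to a fixed power of the logarithm. For arbitrary subgroups we prove a uniform counting form of the amenability criterion. The results for symmetric systems also hold for all convex cocompact Kleinian groups.
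\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper we refine the amenability criterion of Jaerisch \cite{Jae14a} from Hausdorff dimension to Hausdorff measures. Let $\Phi$ be a conformal graph directed Markov system (GDMS) associated to $\F_d$, $d\ge2$ (see Section \ref{sub:gdms}). Each reduced word $g$ has a contraction ratio $c_\Phi(g)$, which for linear $\Phi$ is the product of the ratios of its letters. We call $\Phi$ \emph{symmetric} if $c_\Phi(g)/c_\Phi(g^{-1})$ is bounded.

For a subgroup $H$, let $\delta(H,\Phi)$ be the exponent of convergence of $\sum_{h\in H}c_\Phi(h)^s$, and put $\delta:=\delta(\F_d,\Phi)$. The \emph{radial limit set} $\Lr(H,\Phi)$ consists of the points coded by infinite reduced words with infinitely many prefixes in one coset $H\gamma$. Let $p_H(t)$ be the probability that the continuous-time simple random walk on the Schreier graph $H\backslash\F_d$, started at $H$, is at $H$ at time $t$.

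The main result of \cite{Jae14a} says that for symmetric linear $\Phi$ and normal $N$, the set $\Lr(N,\Phi)$ has dimension $\delta$ if and only if $\F_d/N$ is amenable. So dimension cannot tell amenable quotients apart. We show that Hausdorff measures can. Call a gauge function \emph{admissible} if it has the form
\[
f(r)=r^{s}\,\psi(\log 1/r),
\]
where $s>0$, $\psi:[0,\infty)\to[1,\infty)$ is continuous, $\log\psi$ is concave, and $\log\psi(t)=o(t)$. Our first main result is the following zero--infinity law.

\begin{thm}\label{thm:law}
Let $\Phi$ be a symmetric conformal GDMS associated to $\F_d$, let $N$ be a non-trivial normal subgroup, and let $f$ be admissible. Then
\begin{equation}\label{eq:law}
\Hf\big(\Lr(N,\Phi)\big)=0\quad\text{if and only if}\quad\sum_{h\in N}f(c_\Phi(h))<\infty .
\end{equation}
If the series diverges and $\psi$ is unbounded, then the measure is infinite. Moreover, there is $C=C(\Phi,N)$ such that the series
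\[
\text{converges if }\int_0^\infty p_N(t/C)\,\e^{\delta t}f(\e^{-t})\,dt<\infty,\qquad
\text{diverges if }\int_0^\infty p_N(Ct)\,\e^{\delta t}f(\e^{-t})\,dt=\infty .
\]
\end{thm}

By Kesten's theorem, $p_N$ decays exponentially if and only if $\F_d/N$ is non-amenable. Hence the case $f(r)=r^s$ contains the main result of \cite{Jae14a}. Finer gauges give, for example, the following.

\begin{cor}\label{cor:main}
Let $\Phi$ and $N$ be as in Theorem \ref{thm:law}.
\begin{enumerate}
\item Let $f(r)=r^\delta(1+\log1/r)^a$ with $a>0$. Then $\Hf(\Lr(N,\Phi))$ is infinite if $\F_d/N$ has polynomial growth of degree at most $2a+2$, and is zero otherwise.
\item Let $\F_d/N$ be polycyclic of exponential growth and $f(r)=r^\delta\exp(b(\log1/r)^{1/3})$. Then $\Hf(\Lr(N,\Phi))$ is zero for small $b>0$ and infinite for large $b$.
\end{enumerate}
\end{cor}

One would like \eqref{eq:law} to hold for all systems, subgroups and gauges. This fails in each of the three respects, already for linear systems.

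\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item There are a linear GDMS $\Phi$ associated to $\F_2$ and $s>0$ such that, for $N=[\F_2,\F_2]$, we have $\sum_{h\in N}c_\Phi(h)^s=\infty$, but $\Hf(\Lr(N,\Phi))=0$ for $f(r)=r^s(1+\log1/r)^a$ and all $a\in[0,1)$.
\item For a symmetric linear GDMS and an admissible gauge, \eqref{eq:law} can fail if $N$ is not normal.
\item For a symmetric linear GDMS and a normal subgroup, \eqref{eq:law} can fail for a gauge $r^\delta\psi(\log1/r)$ with $\log\psi$ non-decreasing and $o(t)$ but not concave.
\end{enumerate}
\end{prop}

Nevertheless, dropping symmetry costs only a fixed power of the word length $|h|$.

\begin{thm}\label{thm:nosym}
Let $\Phi$ be any conformal GDMS associated to $\F_d$, let $N$ be a non-trivial normal subgroup, and let $f$ be admissible. Then $\Hf(\Lr(N,\Phi))$ is
\[
\text{zero if }\sum_{h\in N}f(c_\Phi(h))<\infty,\qquad\text{positive if }\sum_{h\in N}\frac{f(c_\Phi(h))}{(1+|h|)^{4}}=\infty .
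\]
In the second case it is infinite if $\psi$ is unbounded.
\end{thm}

We have not determined the best exponent. The proof allows any number greater than $3$ in place of $4$, and Proposition \ref{prop:sharp}(1) excludes all numbers less than $1$.

For subgroups that are not normal, the random walk still controls the Poincar\'e series at every scale. Put
\[
U_H(R):=\e^{-\delta R}\,\#\{h\in H:c_\Phi(h)\ge\e^{-R}\},
\]
and call $\Phi$ \emph{centred} if $\delta([\F_d,\F_d],\Phi)=\delta$. Our second main result reads as follows.

\begin{thm}\label{thm:count}
For a conformal GDMS $\Phi$ associated to $\F_d$ the following are equivalent, and they hold if $\Phi$ is symmetric.
\begin{enumerate}
\item $\Phi$ is centred.
\item For every subgroup $H$, we have $\delta(H,\Phi)=\delta$ if and only if the graph $H\backslash\F_d$ is amenable.
\item There is $C=C(\Phi)$ such that for every subgroup $H$ and all $R\ge1$,
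\[
C^{-1}p_H(R)^{C}\le U_H(R)\le C\,p_H(R)^{1/C}.
\]
\end{enumerate}
\end{thm}

\begin{rem*}
The exponent in the lower bound of (3) cannot be traded for a rescaling of time. Take a linear system with equal ratios, and the quotients $Q=\F_3/N$ from \cite{LPS} with girth at least $(4/3-o(1))\log_5\#Q$. Then $U_N$ takes values below $(\#Q)^{-4/3+o(1)}$, whereas $p_N\ge1/\#Q$ at all times.
\end{rem*}

We now compare these statements with earlier work. The amenability criterion for Kleinian groups is due to Brooks \cite{Bro}. After \cite{Jae14a} it was extended to H\"older potentials and conformal systems in \cite{Sta,Jae14b}. It was proved for arbitrary subgroups of hyperbolic groups in \cite{CDS}, and for strongly positively recurrent actions in \cite{CDST}. Dougall and Sharp \cite{DS} removed symmetry for group extensions, and graph extensions are studied in \cite{JRS}. These results concern exponential rates, which give dimensions through the theorem of Bishop and Jones \cite{BJ}.

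For the single gauge $r^\delta$, the law \eqref{eq:law} is a form of the Hopf--Tsuji--Sullivan dichotomy \cite{Sul}. Its relation to recurrence of the quotient is known from \cite{Ree,Jae16}. Laws for general gauges go back to Jarn\'{\i}k \cite{Jar} in Diophantine approximation, and we know of no earlier one for radial limit sets of normal subgroups. Subexponential terms in counting problems have been studied for abelian covers \cite{PoS} and for nilpotent covers in constant curvature \cite{Kat}. Boulanger \cite{Bou} relates orbital functions to heat kernels for Kleinian groups of maximal exponent.

Finally, we describe the methods and the layout. The main step towards \eqref{eq:law} is Lemma \ref{lem:cut}. It turns an economical cover of the radial limit set into a set of small weight that separates the identity from almost all of $N$. With symmetry, this gives a self-improving inequality for the series. Without symmetry, we rotate the relators and use a pointwise variant of Shearer's entropy inequality \cite{CGFS}. The link with random walks adapts the construction of Connell and Muchnik \cite{CM} and Li \cite[Appendix]{LNP}. We combine it with Moser's logarithmic estimate \cite{Mos}, Davies' perturbation method \cite{Dav}, and the trace comparison of Pittet and Saloff-Coste \cite{PS00}.

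Section \ref{sec:prelim} sets up a framework covering both GDMSs and Kleinian groups. Section \ref{sec:rw} contains the random walk estimates, and Section \ref{sec:proofs} the proofs of the statements above. In Section \ref{sec:klein} we obtain Theorem \ref{thm:law}, Corollary \ref{cor:main} and Theorem \ref{thm:count}(3) for all convex cocompact Kleinian groups.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{H\"older Lengths}
Let $\Gamma$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$ and word length $|\cdot|$. The Gromov product $(x|y):=\frac12(|x|+|y|-|x^{-1}y|)$ satisfies $(x|z)\ge\min\{(x|y),(y|z)\}-\delta_0$ for some $\delta_0\ge0$. For $\Gamma=\F_d$ it is the length of the common prefix.

\begin{defn}
A function $\ell:\Gamma\to[0,\infty)$ with $\ell(\id)=0$ is a \emph{H\"older length} if there are $\alpha,\delta>0$ such that
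\begin{itemize}
\item[(L1)] $c|g|-C\le\ell(g)\le C|g|$;
\item[(L2)] $|\ell(ax)-\ell(x)-\ell(ay)+\ell(y)|\le C\e^{-\alpha(x|y)}$ for $a\in S$ and $x,y\in\Gamma$;
\item[(L3)] $\sum_{|g|=n}\e^{-\delta\ell(g)}\asymp1$ and $\#\{g:\ell(g)\le R\}\asymp\e^{\delta R}$ for $n,R\ge0$.
\end{itemize}
It is \emph{symmetric} if $\ell(g)-\ell(g^{-1})$ is bounded. It is \emph{centred} if $\sum_{h\in[\Gamma,\Gamma]}\e^{-s\ell(h)}$ diverges for all $s<\delta$.
\end{defn}

We fix a H\"older length, identify functions on $\Gamma$ with measures, and put
\[
K:=\e^{-\delta\ell},\qquad\nu_R:=\e^{-\delta R}\one_{\{\ell\le R\}},\qquad U_H(R):=\nu_R(H),\qquad D(u,v):=\ell(u)+\ell(v)-\ell(uv).
\]

\begin{lem}\label{lem:geom}
\begin{enumerate}
\item $|D(g,g^{-1}x)-D(g,g^{-1}y)|\le C\e^{-\alpha((x|y)-|g|)}$.
\item $-C\le D(u,v)\le C(1+(u^{-1}|v))$. In particular, $\ell$ is additive along geodesics up to a bounded error.
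\item For $x\in\Gamma$ and $n,k\ge0$, the sum of $\e^{-\delta D(g,g^{-1}x)}$ over all $g$ with $|g|=n$ and $(g|x)\le n-k$ is at most $C\e^{-ck}$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing (L2) along a geodesic word for $g$ bounds the left side of (1) by
\[
C\sum_{0\le i<|g|}\min\{1,\e^{-\alpha((x|y)-i)}\}.
\]
This proves (1). Taking $g=y=u$ and $x=uv$ gives $|D(u,v)|\le C(1+(u^{-1}|v))$, because $|u|-(u|uv)=(u^{-1}|v)$.

Now write $u=u'w$ geodesically with $|w|=\lfloor(u^{-1}|v)\rfloor$. Then $u'$ is within bounded distance of a geodesic $[\id,uv]$, and $w^{-1}$ is within bounded distance of $[\id,v]$. The estimate just proved, applied to $u=u'w$, $v=w^{-1}(wv)$ and $uv=u'(wv)$, gives
\[
D(u,v)=\ell(w)+\ell(w^{-1})+O(1).
\]
This completes (2). For (3) take $u=g$ and $uv=x$. Given $|w|=j$, there are boundedly many choices of $u'$. So these terms contribute at most $C\sum_{|w|=j}K(w)K(w^{-1})\le C\e^{-cj}$.
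\end{proof}

An infinite normal subgroup $N$ of $\Gamma$ is non-elementary. By the standard extension lemma (see \cite{Yan}), there is a finite set $B\subset N$ such that
\begin{equation}\label{eq:ext}
\text{for all }u,v\in\Gamma\text{ there is }b\in B\text{ with }|ubv|\ge|u|+|v|-C .
\end{equation}

For $v\in\Gamma$, let $[v]\subset\partial\Gamma$ be the set of endpoints of geodesic rays from $\id$ through $v$. Let $\Lambda(H)$ be the set of endpoints of geodesic rays from $\id$ with infinitely many vertices in one coset $H\gamma$.

For admissible $f$ put $F(t):=f(\e^{-t})=\e^{-st}\psi(t)$ and $F(g):=F(\ell(g))$. Concavity shows that $\psi$ is non-decreasing, that $F$ is eventually decreasing, and that
\begin{equation}\label{eq:F}
F(t+t')\le F(t)F(t'),\qquad\lim_{t'\to\infty}\frac{F(t+t')}{F(t')}=\e^{-st},\qquad F(t+O(1))\asymp F(t).
\end{equation}
We define an outer measure on $\partial\Gamma$ by
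\[
\mathfrak m_F(E):=\lim_{n\to\infty}\inf\Big\{\sum_{v\in\cC}F(v):\ \cC\subset\{|\cdot|\ge n\},\ E\subset\bigcup_{v\in\cC}[v]\Big\}.
\]

\subsection{Graph Directed Markov Systems}\label{sub:gdms}
Let $\Gamma=\F_d$ with its standard set $S$. A conformal GDMS $\Phi$ associated to $\F_d$ consists of compact Euclidean sets $X_v$, $v\in S$, and conformal contractions $\phi_{(v,w)}:X_w\to X_v$ for $w\ne v^{-1}$. These satisfy the open set, cone and H\"older conditions of \cite[Chapter 4]{MU}; see also \cite[Section 2.2]{Jae14a}. It is \emph{linear} if $\phi_{(v,w)}$ is a similarity whose ratio depends only on $v$. All sufficiently small ratios occur for linear systems.

Let $\pi_\Phi$ be the coding map on the space $\partial\F_d$ of infinite reduced words, and let $\sigma$ be the shift. The potential $\zeta(\omega):=\log|\phi'_{(\omega_1,\omega_2)}(\pi_\Phi\sigma\omega)|$ is negative and H\"older continuous. Let $\bar g$ be the word $g$ with its last letter repeated forever, and put
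\[
\ell(g):=-\sum_{0\le i<|g|}\zeta(\sigma^i\bar g),\qquad c_\Phi(g):=\e^{-\ell(g)}.
\]
Then (L1) is clear. For $|x|\ge2$, the difference $\ell(ax)-\ell(x)$ equals $\zeta(\bar x)$ if $a$ cancels, and $-\zeta(a\bar x)$ otherwise. This gives (L2).

We use three standard facts from \cite[Chapters 2 and 4]{MU}.
\begin{itemize}
\item There is a probability measure giving each $[g]$ a mass $\asymp c_\Phi(g)^\delta$.
\item The diameter of $\pi_\Phi[g]$ is at most $Cc_\Phi(g)$.
\item A set of small diameter $r$ meets at most $C$ of the sets $\pi_\Phi[g]$, where $g$ runs over the prefix-minimal words with $c_\Phi(g)\le r$.
\end{itemize}
The first gives (L3). The other two give
\begin{equation}\label{eq:net}
\Hf(\Lr(H,\Phi))=\Hf(\pi_\Phi\Lambda(H))\asymp\mathfrak m_F(\Lambda(H)).
\end{equation}

\subsection{Random Walks on Schreier Graphs}
For a subgroup $H$ of $\Gamma$, let $X:=H\backslash\Gamma$ and $o:=H$. For functions $\xi$ on $X$ put $(\pi(g)\xi)(x):=\xi(xg)$ and $|\nabla\xi|^2:=\sum_{a\in S}|\pi(a)\xi-\xi|^2$. Norms are taken in $\ell^2(X)$, so that $\|\pi(g)\xi-\xi\|\le|g|\,\|\nabla\xi\|$.

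For $\mu\in\ell^1(\Gamma)$ let $\pi(\mu):=\sum_g\mu(g)\pi(g)$. Then $\langle\pi(\mu)\one_o,\one_o\rangle=\mu(H)$. For a probability measure $\mu$ we write
\[
A_\mu:=1-\pi(\mu),\qquad\mu^{(t)}:=\e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\mu^{*n},
\]
so that $\pi(\mu^{(t)})=\e^{-tA_\mu}$. When $\mu$ is uniform on $S$ we put $\Delta:=A_\mu$ and $p_H(t):=\mu^{(t)}(H)$. By the spectral theorem and Jensen's inequality, $p_H$ is non-increasing and
\begin{equation}\label{eq:p}
p_H(t)\ge\e^{-t},\qquad p_H(Jt)\ge p_H(t)^J\quad(J\ge1).
\end{equation}
It decays exponentially if and only if $X$ is non-amenable \cite[Section 10]{Woe}.

\section{Poincar\'e Series and Random Walks}\label{sec:rw}

Throughout this section $\ell$ is a H\"older length. Constants do not depend on the subgroup $H$, except in Section \ref{sub:normal}.

\subsection{A Renewal Equation}
For $z\in\mathbb C$ put $K_z:=\e^{-(\delta+z)\ell}$.

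\begin{prop}\label{prop:renewal}
There are $\epsilon>0$ and functions $\kappa_z,\rho_z$ on $\Gamma$, holomorphic in $|z|<\epsilon$ and bounded in modulus by $CK\e^{-\epsilon|\cdot|}$, such that
\begin{equation}\label{eq:renewal}
K_z=\kappa_z*K_z+\rho_z .
\end{equation}
Moreover, $\kappa:=\kappa_0$ is a strictly positive probability measure, $\sum_{n\ge0}\kappa^{*n}\asymp K$, and the derivative of $\kappa_z(\Gamma)$ at $z=0$ is a negative number $-b_0$.
\end{prop}

\begin{proof}
Put $\sigma_z(g,x):=K_z(g)K_z(g^{-1}x)/K_z(x)=\e^{-(\delta+z)D(g,g^{-1}x)}$. By Lemma \ref{lem:geom} there are $0<c_1\le C_1$ such that $T_n^0(x):=\sum_{|g|=n}\sigma_0(g,x)$ is always at most $C_1$, and is at least $c_1$ if $|x|\ge n$. For small $\beta>0$ define $r_0:=1$ and
\[
r_{n+1}:=(1-\beta T_n)\,r_n,\qquad T_n(x):=\sum_{|g|=n}t(g,x),\qquad t(g,x):=\frac{r_{|g|}(g)}{r_{|g|}(x)}\,\sigma_z(g,x).
\]
We claim that, if $M$ is large and then $\beta$ and $|z|$ are small, for all $n$ we have
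\begin{equation}\label{eq:ind}
|T_n-T_n^0|\le c_1/2,\qquad|T_n(x)-T_n(y)|\le M\min\{1,\e^{-\alpha((x|y)-n)}\}.
\end{equation}
Assume this for all indices less than $n$. Since $|\beta T_i|\le1/2$, we get
\[
|\log r_n(x)-\log r_n(y)|\le2\beta M\sum_{i<n}\min\{1,\e^{-\alpha((x|y)-i)}\}.
\]
For $|g|=n$, Lemma \ref{lem:geom}(2) therefore gives
\begin{equation}\label{eq:t}
t(g,x)=\sigma_0(g,x)\exp O\big((\beta M+|z|)(1+n-(g|x))\big).
\end{equation}
By Lemma \ref{lem:geom}(3), $\sum_{|g|=n}|t(g,x)-\sigma_0(g,x)|\le c_1/2$ once $\beta M+|z|$ is small. This gives the first inequality in \eqref{eq:ind}, and also $\sum_{|g|=n}|t(g,x)|\le2C_1$.

If $(x|y)\ge n$, then $t(g,y)=t(g,x)\exp O(\e^{-\alpha((x|y)-n)})$ by Lemma \ref{lem:geom}(1). The implied constant is independent of $M$, as $\beta M\le1$. So the second inequality holds for large $M$. If $(x|y)<n$, it holds for $M\ge4C_1$. The claim follows.

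For $n\le|x|$ we have $|1-\beta T_n(x)|\le1-\beta c_1/2$. For $n>|x|$ we have $|T_n(x)|\le C\e^{-c(n-|x|)}$, by \eqref{eq:t} and Lemma \ref{lem:geom}(3). Thus $r_\infty:=\lim r_n$ exists, and $|r_\infty(x)|\asymp|r_{|x|}(x)|\le\e^{-c|x|}$. Set
\[
\kappa_z(g):=\beta\,r_{|g|}(g)K_z(g),\qquad\rho_z:=r_\infty K_z .
\]
These are holomorphic and satisfy the required bounds for small $|z|$. Summing $r_n-r_{n+1}=\beta r_nT_n$ over $n$ gives \eqref{eq:renewal}. For $z=0$ the $r_n$ are positive and decrease with $n$, so $0<\rho_0\le\kappa/\beta$.

For small $z>0$ we have $(1-\kappa_z(\Gamma))K_z(\Gamma)=\rho_z(\Gamma)$ and $K_z(\Gamma)\asymp1/z$. Hence $\kappa(\Gamma)=1$ and $b_0>0$.

Finally, $K=\sum_{j<n}\kappa^{*j}*\rho_0+\kappa^{*n}*K$. So $G:=\sum_j\kappa^{*j}\le K/\rho_0(\id)$, and $\kappa^{*n}\to0$ pointwise. As $K$ vanishes at infinity, also $\kappa^{*n}*K\to0$. Therefore $K=G*\rho_0\le G/\beta$.
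\end{proof}

Call a probability measure $\mu$ on $\Gamma$ \emph{regular} if it is positive on $S$, has a finite exponential moment, and satisfies $\sum_g\mu(g)\chi(g)=0$ for every homomorphism $\chi:\Gamma\to\R$.

\begin{lem}\label{lem:regular}
If $\ell$ is centred or symmetric, then $\kappa$ is regular.
\end{lem}

\begin{proof}
Otherwise there are a homomorphism $\chi$ and $\eta>0$ with $\sum\kappa\,\e^{\chi+\eta|\cdot|}<1$. This weight is submultiplicative and $K\asymp\sum_n\kappa^{*n}$, so $\sum K\e^{\chi+\eta|\cdot|}<\infty$. Restricting to $[\Gamma,\Gamma]$ shows that $\ell$ is not centred. If $\ell$ were symmetric, then also $\sum K\e^{-\chi}<\infty$. Then $\sum K<\infty$, contrary to (L3).
\end{proof}

\begin{lem}\label{lem:transfer}
There is $J>1$ with the following property. Let $(\alpha_t,\alpha_t')$ be $(\nu_t,\kappa^{(t)})$ or $(\kappa^{(t)},\nu_t)$, and let $R\ge1$. Then
\[
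\int_R^{3R}\alpha_t\,dt\le C\int_{R/J}^{JR}\alpha'_t\,dt+\varepsilon_R,
\]
where $\varepsilon_R$ is a measure on $\Gamma$ of mass at most $C\e^{-cR}$.
\end{lem}

\begin{proof}
Both families have $\int_0^\infty\alpha_t\,dt\asymp K$. Both satisfy
\[
\alpha_t\{\ell\ge r\}\le C\e^{Ct-cr},\qquad\alpha_t\{\ell\le r\}\le C\e^{\delta r-ct}.
\]
For $\kappa^{(t)}$, the first bound comes from the exponential moment. The second holds because $\Gamma$ is non-amenable, so that $\re A_\kappa\ge c$ on $\ell^2(\Gamma)$ and $\kappa^{(t)}\le\e^{-ct}$.

For large $J_1$, the left side therefore has mass at most $C\e^{-cR}$ outside $E:=\{R/J_1\le\ell\le J_1R\}$. For large $J$, the integral of $\alpha'_t(E)$ over $t\notin[R/J,JR]$ is also at most $C\e^{-cR}$.
\end{proof}

\subsection{Comparison of Random Walks}

\begin{lem}\label{lem:quasi}
Let $\mu$ be regular. Suppose that $\Theta:\Gamma\to\mathbb C$ satisfies $\Theta(\id)=0$ and $|\Theta(a_1\cdots a_n)-\sum_i\Theta(a_i)|\le n^3E$ for all words $a_1\cdots a_n$ in $S$. Then $|\sum_g\mu(g)\Theta(g)|\le C_\mu E$.
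\end{lem}

\begin{proof}
Choose a geodesic word for each $g$, and let $m\in\R^S$ be the $\mu$-average of the vectors of letter counts. Then $\sum\mu(g)\Theta(g)=\sum_am_a\Theta(a)+O(E)$.

A vector orthogonal to the letter counts of all words representing $\id$ defines a homomorphism $\Gamma\to\R$, so it is orthogonal to $m$. Hence $m$ is a fixed finite linear combination of letter counts of such words. For each of these words, $\sum_i\Theta(a_i)=O(E)$.
\end{proof}

Apply this to $\Theta(g)=\langle\pi(g)\xi-\xi,\xi'\rangle$. With $g_i:=a_1\cdots a_i$, the defect is
\[
\sum_i\langle\pi(a_i)\xi-\xi,\ \pi(g_{i-1}^{-1})\xi'-\xi'\rangle .
\]
So for regular $\mu$ we have
\begin{equation}\label{eq:sector}
|\langle A_\mu\xi,\xi'\rangle|\le C\|\nabla\xi\|\,\|\nabla\xi'\|,\qquad
\re\langle A_\mu\xi,\xi\rangle=\tfrac12\sum_g\mu(g)\|\pi(g)\xi-\xi\|^2\ge c\|\nabla\xi\|^2 .
\end{equation}

\begin{prop}\label{prop:compare}
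For regular $\mu$ and $\tilde\mu$ there is $\theta\in(0,1)$ such that, for all $H$ and $t\ge0$,
\[
\tilde\mu^{(t)}(H)\le2\Big(\int_0^\infty\e^{-r}\mu^{(t+r)}(H)\,dr\Big)^{\theta}.
\]
\end{prop}

\begin{proof}
Let $u_t:=\int_0^\infty\e^{-r}\e^{-(t+r)A_\mu}\one_o\,dr>0$ and $\phi:=\log u$. We have $\pi(\mu)u-u=\partial_tu\le u$, hence $\pi(\mu)u\le2u$. So $|\partial_t\phi|\le1$, and $d_g:=\pi(g)\phi-\phi$ satisfies $|d_g|\le C|g|$. Also
\begin{equation}\label{eq:moser}
\partial_t\phi=\sum_g\mu(g)(\e^{d_g}-1)\ge\sum_g\mu(g)d_g+c|\nabla\phi|^2 .
\end{equation}

Let $\xi_t:=u_t^{-\theta}\,\e^{-tA_{\tilde\mu}}\one_o\ge0$. For small $\theta$ this is a $C^1$ curve in $\ell^2(X)$, by the exponential moment of $\tilde\mu$. Put $x:=\|\xi\,|\nabla\phi|\,\|$ and $y:=\|\nabla\xi\|$.

For $g=a_1\cdots a_n$ we have $d_g=\sum_i\pi(g_{i-1})d_{a_i}$. Moreover $\|(\pi(h)\xi)d_a\|\le x+C|h|y$ for $a\in S$ and $h\in\Gamma$. Therefore
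\[
\|\xi d_g\|+\|(\pi(g)\xi)d_g\|\le Cn^2(x+y).
\]
Let $\Theta(g):=\sum_X\xi^2d_g$. Its defect equals $\sum_i\sum_X\big((\pi(g_{i-1}^{-1})\xi)^2-\xi^2\big)d_{a_i}$, which has modulus at most $Cn^3y(x+y)$. By Lemma \ref{lem:quasi}, the averages of $\Theta$ with respect to $\mu$ and $\tilde\mu$ are $O(y(x+y))$.

Now
\[
\frac12\frac d{dt}\|\xi\|^2=-\theta\sum_X\xi^2\partial_t\phi-\langle A_{\tilde\mu}\xi,\xi\rangle+\sum_g\tilde\mu(g)\sum_X\xi\,(\pi(g)\xi)\,(\e^{\theta d_g}-1).
\]
In the last term use $\e^{\theta d}-1\le\theta d+\theta^2d^2\e^{\theta|d|}$ and $\sum_X\xi(\pi(g)\xi)d_g\le\Theta(g)+|g|\,y\,\|\xi d_g\|$. Together with \eqref{eq:sector} and \eqref{eq:moser}, this gives
\[
\frac12\frac d{dt}\|\xi\|^2\le-c\theta x^2-cy^2+C\theta y(x+y)+C\theta^2(x+y)^2\le0
\]
for small $\theta$. Hence $\xi_t(o)\le\|\xi_0\|=u_0(o)^{-\theta}\le2$, which is the assertion.
\end{proof}

Lemma \ref{lem:transfer} controls only averages of $U_H$. The next proposition lets us pass to single values.

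\begin{prop}\label{prop:harnack}
Suppose that $\kappa$ is regular. For every $J\ge4$ there are $C,\theta>0$ such that $U_H(t)\le CU_H(R)^\theta$ for all $H$, all $R\ge1$ and all $t\in[R/J,JR]$.
\end{prop}

\begin{proof}
Let $m$ be the image of the measure $K\one_H$ under $\ell$, and write $m(t):=m((t-1,t])\le C$. We have $U_H(t)\le\sum_{j\ge0}\e^{-\delta j}m(t-j)$ and $U_H(R)\ge\e^{-\delta R}$. Put $L:=-c_0\log U_H(R)$ with $c_0>0$ small, so that $L\le R/100$. We may assume that $L$ is large. It suffices to show that $m(t)\le C\e^{-cL}$ on $[R/2J,JR]$.

\emph{Step 1: $m$ is small on a set of positive density.}
Let $R-5L\le t+t'\le R-L$. The product $m(t)m(t')$ is a sum of $K(u)K(v)$ over pairs $u,v\in H$.

If $(u^{-1}|v)\ge L$, then, given $u$, there are boundedly many choices for the point at distance $\lfloor L\rfloor$ from $\id$ on a geodesic $[\id,v]$. By (L1), (L3) and Lemma \ref{lem:geom}(2), these pairs contribute at most $C\e^{-cL}$.

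For the other pairs, $uv\in H$ and $\ell(uv)\le R$. Moreover $u$ is within distance $L+C$ of a point $u'\in[\id,uv]$ with $\ell(u')=t+O(L)$. So each product $uv$ arises at most $\e^{CL}$ times. For small $c_0$ we conclude that
\[
m(t)m(t')\le C\e^{-cL}+\e^{CL}U_H(R)\le C\e^{-cL}.
\]
Put $m^*(t):=\sup_{|t'-t|\le L}m(t')$. Then $m^*(t)\,m^*(R-3L-t)\le C\e^{-cL}$. Hence $m^*\le C\e^{-cL}$ on a set $E\subset[R/4,3R/4]$ of measure at least $R/5$.

\emph{Step 2: continuation of the Poincar\'e series.}
For a unit vector $\xi$, Proposition \ref{prop:renewal} gives
\[
\langle(1-\pi(\kappa_z))\xi,\xi\rangle=\langle A_\kappa\xi,\xi\rangle+b_0z+O(|z|\,\|\nabla\xi\|+|z|^2).
\]
By \eqref{eq:sector}, the first term lies in a fixed sector about the positive axis of half-angle less than $\pi/2$. So there are $\gamma\in(0,\pi/8)$ and $\epsilon_1>0$ such that the right side has modulus at least $c(\|\nabla\xi\|^2+|z|)$ on
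\[
\Omega:=\{0<|z|\le3\epsilon_1,\ |\arg z|\le\pi/2+\gamma\}.
\]
Thus $\|(1-\pi(\kappa_z))^{-1}\|\le C/|z|$ on $\Omega$. By \eqref{eq:renewal}, the function $P(z):=K_z(H)=\int\e^{-zt}dm(t)$ extends holomorphically to $\Omega$, with $|P(z)|\le C/|z|$.

\emph{Step 3: propagation of smallness.}
Let $g$ be the convolution of $\e^{-t/R}dm(t)$ with the Gaussian $(4\pi L)^{-1/2}\e^{-t^2/4L}$, whose Fourier transform is $\e^{-Ly^2}$. By Step 1, $g\le C\e^{-cL}$ on $E$.

Fix a smooth cut-off $\chi$ equal to $1$ on $[-\epsilon_1,\epsilon_1]$ and supported in $[-2\epsilon_1,2\epsilon_1]$. The inverse transform of $(1-\chi(y))\e^{-Ly^2}$ is $O(\e^{-cL}/(1+t^2))$, so it contributes $O(\e^{-cL})$ to $g$. By Step 2, so does the remaining integral over $\epsilon_1\le|y|\le2\epsilon_1$.

We now deform the segment $[-i\epsilon_1,i\epsilon_1]$ into the wedge $W:=\{r\e^{\pm i(\pi/2+\gamma)}:0\le r\le\epsilon_1\}$ and two arcs of radius $\epsilon_1$. For $t\ge0$ the arcs contribute $O(\e^{-cL})$, and so
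\[
g(t)=h(t)+O(\e^{-cL}),\qquad h(t):=\frac1{2\pi i}\int_W\e^{tz+Lz^2}P(z+1/R)\,dz .
\]
The function $h$ is entire, and $|h(t)|\le CR/|t|$ for $|\arg t|\le\gamma/2$. Thus $t\mapsto h(Rt)$ is bounded by $C$ on the fixed domain $\{|\arg t|<\gamma/2,\ |t|>1/4J\}$. It is $O(\e^{-cL})$ on a subset of $[1/4,3/4]$ of measure at least $1/5$.

By the two-constants theorem, applied in the upper half of this domain, it is $O(\e^{-cL})$ on a fixed disc. By the three-circles theorem, it is then $O(\e^{-cL})$ on $[1/2J,J]$, with a smaller $c$. For $t\in[R/2J,JR]$ we get $m(t)\le C\sqrt L\,g(t)\le C\e^{-cL}$.
\end{proof}

\subsection{Normal Subgroups}\label{sub:normal}
In this subsection $\ell$ is symmetric and $N$ is an infinite normal subgroup. Constants may depend on $N$. We need two auxiliary estimates, in which the $\nu_R$ are regarded as measures on $Q:=\Gamma/N$.

\begin{lem}\label{lem:coset}
On $Q$ we have $\nu_R*\nu_{R'}\le C\nu_{R+R'+C}$. Moreover,
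\begin{equation}\label{eq:coset}
\nu_R(x)\le C\,U_N(R')\qquad\text{for all }x\in Q\text{ and }0\le R'\le R .
\end{equation}
\end{lem}

\begin{proof}
Put $n_R:=\e^{\delta R}\nu_R$. The map $(u,v)\mapsto ubv$ from \eqref{eq:ext} preserves the product in $Q$. It is at most $C$-to-one on $\Gamma\times\{t-1<\ell\le t\}$, since $u$ is near a point of $[\id,ubv]$ whose position is determined up to a bounded error.

As $N$ grows exponentially, some annulus $\{t-1<\ell\le t\}$ contains $2C$ elements of $N$. Hence $n_{R+C'}\ge2n_R$ for some $C'$. Summing over annuli now gives
\[
n_R*n_{R'}\le C\sum_{j\ge0}n_{R+R'+C-j}\le Cn_{R+R'+C}.
\]

Cutting geodesics gives the opposite bound $\nu_{R+R'}\le C\nu_R*\nu_{R'+C}$. Put $a(R):=\|\nu_R\|_{\ell^2(Q)}^2$. Young's inequality gives $a(R+R')\le Ca(R)$, and then Cauchy--Schwarz gives $\nu_{2R}(x)\le Ca(R)$. By symmetry and the first assertion, $a(r)\le CU_N(2r+C)$. These three bounds prove \eqref{eq:coset} for $R'\ge C$. For bounded $R'$ it is trivial.
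\end{proof}

\begin{lem}\label{lem:normal}
We have $C^{-1}p_N(CR)\le U_N(R)\le Cp_N(R/C)$ for $R\ge0$.
\end{lem}

\begin{proof}
We may assume that $R$ is large. Since $N$ is normal, $\tau(T):=\langle T\one_o,\one_o\rangle$ is a trace on the von Neumann algebra generated by $\pi(\Gamma)$.

\emph{Upper bound.} Write $\pi(\kappa)=\epsilon T+(1-\epsilon)T'$, where $T:=1-\Delta/2\ge0$, $\|T'\|\le1$ and $\epsilon>0$. By H\"older's inequality for traces \cite{FK}, a product of $j$ factors $T$ and any number of factors $T'$ has trace at most $\tau(T^j)$. In $\e^{-tA_\kappa}$ the number $j$ is Poisson with mean $\epsilon t$, so $\kappa^{(t)}(N)\le p_N(\epsilon t/2)$. By \eqref{eq:coset}, Lemma \ref{lem:transfer} and \eqref{eq:p},
\[
U_N(3R)\le\frac CR\int_R^{3R}U_N(t)\,dt\le Cp_N(cR)+C\e^{-cR}\le Cp_N(cR).
\]

\emph{Lower bound.} Let $\xi_t:=\e^{-tA_\kappa}\xi$ and
\[
E:=\re\langle\xi-\xi_t,\xi\rangle=\tfrac12\sum_g\kappa^{(t)}(g)\|\pi(g)\xi-\xi\|^2 .
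\]
By Lemma \ref{lem:regular} and \eqref{eq:sector},
\[
E\le C\|\nabla\xi\|\int_0^t\|\nabla\xi_r\|\,dr,\qquad c\int_0^t\|\nabla\xi_r\|^2dr\le\|\xi\|^2-\|\xi_t\|^2\le2E .
\]
Hence $E\le Ct\|\nabla\xi\|^2$.

For $r\ge1$, let $\mu_r$ be the symmetric probability measure on $\Gamma$ proportional to $\int_r^{3r}(\nu_t(g)+\nu_t(g^{-1}))\,dt$. It is supported on words of length at most $Cr$. So Lemma \ref{lem:transfer} gives $1-\pi(\mu_r)\le C_1r\Delta$.

Put $\lambda:=1/(2C_1r)$ and $\mathcal E(\lambda):=\tau(\one_{[0,\lambda]}(\Delta))$. The ranges of $\one_{[0,\lambda]}(\Delta)$ and $\one_{[-1,1/2)}(\pi(\mu_r))$ meet trivially. Hence $\tau(\one_{[1/2,1]}(\pi(\mu_r)))\ge\mathcal E(\lambda)$. With $k:=\lceil R/2r\rceil$, Lemma \ref{lem:coset} gives
\[
4^{-k}\mathcal E(\lambda)\le\mu_r^{*2k}(N)\le C^kU_N(R).
\]
Thus $\mathcal E(\lambda)\le C\e^{C_2\lambda R}U_N(R)$ for $0<\lambda\le1/(2C_1)$. Since $U_N(R)\ge\e^{-\delta R}$, this also holds for larger $\lambda$ after increasing $C_2$. For $t=2C_2R$ we obtain
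\[
p_N(t)=\int_0^\infty t\e^{-t\lambda}\mathcal E(\lambda)\,d\lambda\le CU_N(R).\qedhere
\]
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

Let $\ell$ be a H\"older length, $N$ an infinite normal subgroup and $f$ admissible. If $\sum_{h\in N}F(h)<\infty$, then the sum over each coset $N\gamma$ converges too. The Borel--Cantelli argument then gives $\mathfrak m_F(\Lambda(N))=0$. For the converse we use the following lemma, which needs no symmetry.

\begin{lem}\label{lem:cut}
Suppose that $\mathfrak m_F(\Lambda(N))$ is zero, or that it is finite and $\psi$ is unbounded. Then for every $\epsilon>0$ there is $\cD\subset\Gamma$ such that
\begin{enumerate}
\item for all but finitely many $h\in N$, every geodesic from $\id$ to $h$ meets $\cD$;
\item $\sum_{v\in\cD}F(v)<\infty$ and $\sum_{v\in\cD}\e^{-s\ell(v)}<\epsilon$;
\item $\sum_{v\in\cD}F(\ell(v)+t)\le\epsilon F(t)$ for all large $t$.
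\end{enumerate}
\end{lem}

\begin{proof}
Assertion (3) follows from (2), \eqref{eq:F} and dominated convergence.

Write $v\preceq_kx$ if $(v|x)\ge|v|-k$. By \eqref{eq:ext} there is $k_0$ such that, for all $w$ and $h$, some $b\in B$ satisfies $w\preceq_{k_0}wbh$. Put $k:=k_0+3\delta_0$.

Suppose that $w_0=\id,w_1,\ldots\in N$ satisfy $w_j\preceq_{k_0}w_{j+1}$ and $|w_{j+1}|>|w_j|+\delta_0$. Induction on $i-j$ gives $(w_j|w_i)\ge|w_j|-k_0-\delta_0$ for $i>j$. So the $w_j$ converge to a point $\omega\in\Lambda(N)$. If $x$ lies on a geodesic ray from $\id$ to $\omega$ and $|w_j|\le|x|\le|w_{j+1}|$, then hyperbolicity gives $w_j\preceq_kx\preceq_kw_{j+1}$.

Fix $\eta>0$. By hypothesis there is $\cC\subset\Gamma$ with
\[
\Lambda(N)\subset\bigcup_{x\in\cC}[x],\qquad\sum_{x\in\cC}F(x)<\infty,\qquad\sum_{x\in\cC}\e^{-s\ell(x)}\le\eta .
\]
Put $\cC_w:=\{x\in\cC:w\preceq_kx\}$. Call $w$ \emph{light} if $\sum_{x\in\cC_w}\e^{-s\ell(x)}\le\eta\,\e^{-s\ell(w)}$, and \emph{heavy} otherwise. Call $w'\in N$ a \emph{successor} of $w$ if
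\begin{itemize}
\item $w'$ is light, $w\preceq_{k_0}w'$ and $|w'|>|w|+\delta_0$, and
\item no $x\in\cC_w$ satisfies $x\preceq_kw'$.
\end{itemize}
The identity is light. An infinite chain of successors starting there would converge to a point of $\Lambda(N)$ not covered by $\cC$. Hence some light $w\in N$ has no successor.

Let $n>|w|$. Run through the heavy elements $u$ with $|u|\ge n$ in order of increasing length. Keep $u$ if $\cC_u$ is disjoint from $\cC_{u'}$ for all $u'$ kept before, and let $\mathcal B$ be the set of kept elements. For every heavy $w'$ with $|w'|\ge n$, there is $u\in\mathcal B$ with $|u|\le|w'|$ and $\cC_u\cap\cC_{w'}\ne\varnothing$. This implies $u\preceq_{k+\delta_0}w'$. By disjointness,
\[
\sum_{u\in\mathcal B}F(u)\le\frac1\eta\sum_{u\in\mathcal B}\sum_{x\in\cC_u}\e^{-s\ell(x)}\psi(\ell(u))\le\frac C\eta\sum_{x\in\cC,\ |x|\ge n-k}F(x),
\]
and this tends to $0$ as $n\to\infty$. For $x\in\cC_w$ we have $\ell(w^{-1}x)=\ell(x)-\ell(w)+O(1)$. So for large $n$ the set $\cD_0:=w^{-1}(\cC_w\cup\mathcal B)$ satisfies $\sum_{\cD_0}F<\infty$ and $\sum_{\cD_0}\e^{-s\ell}\le C\eta$.

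Let $h\in N$ be long, and choose $b\in B$ with $w\preceq_{k_0}w':=wbh$. Since $w'$ is not a successor of $w$, there is $x\in\cC_w\cup\mathcal B$ with $w\preceq_{k'}x\preceq_{k'}w'$, where $k':=k+2\delta_0$. Then $|w^{-1}x|+|x^{-1}w'|\le|w^{-1}w'|+4k'$. Hence $b^{-1}w^{-1}x$ is within distance $k''$ of every geodesic $[\id,h]$, with $k''$ independent of $\eta$.

Let $\cD$ be the $k''$-neighbourhood of $B^{-1}\cD_0$. Then (1) holds, and (2) holds if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
We work with $\mathfrak m_F$, using \eqref{eq:net}. For the first two assertions, it remains to show that the hypothesis of Lemma \ref{lem:cut} forces the series to converge.

Take $\cD$ from that lemma with $\epsilon$ small. Then $\ell(v)$ is large for all $v\in\cD$. Put
\[
Z_T:=\sum_{h\in N,\ \ell(h)\le T}F(h).
\]
Outside a fixed finite set, each $h$ in this sum has the form $vg$ with $v\in\cD$, $g\in v^{-1}N$ and $\ell(h)=\ell(v)+\ell(g)+O(1)$. In particular $\ell(g)\le T$.

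By \eqref{eq:coset}, a coset has at most $C$ times as many elements in $\{\ell\le R\}$ as $N$ has, for every $R$. As $t\mapsto F(\ell(v)+t)$ is decreasing, it follows that
\[
\sum_{g\in v^{-1}N,\ \ell(g)\le T}F(\ell(v)+\ell(g))\le C\sum_{h\in N,\ \ell(h)\le T}F(\ell(v)+\ell(h)).
\]
Sum over $v\in\cD$ and use Lemma \ref{lem:cut}(2) and (3). This gives
\[
Z_T\le C_\cD+C\epsilon Z_T,
\]
where $C$ is independent of $\epsilon$ and $C_\cD$ is independent of $T$. For $C\epsilon<1$, the sums $Z_T$ are bounded, as required.

Finally, $F(t)\asymp\int_t^\infty F$ gives
\[
\sum_{h\in N}F(h)\asymp\int_0^\infty U_N(t)\,\e^{\delta t}F(t)\,dt .
\]
The integral test now follows from Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We use results of Gromov, Varopoulos and Alexopoulos; see \cite[Sections 14 and 15]{Woe}. If $\F_d/N$ has polynomial growth of degree $D$, then $p_N(t)\asymp t^{-D/2}$ for large $t$. Otherwise $p_N$ decays faster than every power. For polycyclic groups of exponential growth, $-\log p_N(t)\asymp t^{1/3}$. Now apply Theorem \ref{thm:law}.
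\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nosym}]
The convergence case was settled above. Assume the hypothesis of Lemma \ref{lem:cut}, and take $\cD$ with $\epsilon$ small. Let $W_n$ be the set of cyclically reduced words of length $n$ in $N$, and put $Y_n:=\sum_{w\in W_n}F(w)$.

Every non-trivial $h\in N$ can be made cyclically reduced by appending, without cancellation, one of finitely many elements of $N$. So it suffices to prove $Y_n=O(n^2)$. We may assume that $n$ is large and $Y_n\ge1$.

Let $\cD^*$ be the set of reduced words that are concatenations of one or more words of $\cD$. The sum of $F$ over concatenations of $j$ words is finite by \eqref{eq:F}. By Lemma \ref{lem:cut}(3), for large $j$ it decreases by a factor $C\epsilon<1$ when $j$ increases by one. Hence $A:=\sum_{v\in\cD^*}F(v)<\infty$.

Give $w\in W_n$ the probability $m(w):=F(w)/Y_n$. Let $m_j(w)$ be the conditional probability of its $j$-th letter given the preceding ones, so that $m(w)=\prod_jm_j(w)$. For a set $I$ of positions put $m_I(w):=\prod_{j\in I}m_j(w)$. If $w$ ranges over the words with prescribed letters on $I$, then
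\begin{equation}\label{eq:kraft}
\sum_w\frac{m(w)}{m_I(w)}=\sum_w\prod_{j\notin I}m_j(w)\le1,
\end{equation}
as one sees by summing over the letters from last to first.

Since $N$ is normal, every rotation of $w\in W_n$ has a prefix in $\cD$. For $i\in\Z/n\Z$, let $V_i$ be the longest prefix in $\cD^*$ of the rotation starting at position $i$. Let $I_i$ be the set of positions it occupies, and put $y_i(w):=F(V_i)/m_{I_i}(w)$. Applying \eqref{eq:kraft} for each $i$ and each value of $V_i$ gives
\begin{equation}\label{eq:mean}
\sum_{w\in W_n}m(w)\sum_iy_i(w)\le nA .
\end{equation}

Fix $w$. The map $i\mapsto i+|V_i|$ on $\Z/n\Z$ has a cycle $O$. The arcs $I_i$, $i\in O$, cover every position the same number $r\ge1$ of times. By maximality, two consecutive arcs have total length greater than $n$. Hence $r\le\#O\le2r$. We also have
\[
\prod_{i\in O}m_{I_i}(w)=m(w)^r,\qquad\sum_{i\in O}\ell(V_i)=r\ell(w)+O(r),\qquad\ell(V_i)\le L:=\ell(w)+C .
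\]
Since $\log F$ is concave and $F(0)\ge1$, we have $F(t)\ge F(L)^{t/L}$ for $t\le L$. Also $|\log F(L)|\le CL$. Therefore $\prod_{i\in O}F(V_i)\ge(cF(w))^r$, that is,
\[
\prod_{i\in O}y_i(w)\ge(cY_n)^r .
\]
So for every $w$, some $y_i(w)$ is at least $cY_n^{1/2}$. By \eqref{eq:mean}, $Y_n\le Cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Taking exponential rates shows that (3) implies (2), and clearly (2) implies (1). Suppose that $\ell$ is centred or symmetric. Then $\kappa$ is regular by Lemma \ref{lem:regular}. Below, $\theta>0$ may decrease from line to line.

Proposition \ref{prop:compare}, with $\mu$ uniform on $S$ and $\tilde\mu=\kappa$, gives $\kappa^{(t)}(H)\le2p_H(t)^\theta$. By Lemma \ref{lem:transfer} and \eqref{eq:p}, some $R'\in[R,3R]$ satisfies
\[
U_H(R')\le Cp_H(R/J)^\theta+C\e^{-cR}\le Cp_H(R)^\theta .
\]
Proposition \ref{prop:harnack} gives $U_H(R)\le CU_H(R')^\theta$, which proves the upper bound.

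Now exchange the two measures in Proposition \ref{prop:compare} and average over $t\in[R,2R]$. Lemma \ref{lem:transfer} and Proposition \ref{prop:harnack} give
\[
c\,p_H(2R)^{C}\le\frac1R\int_R^{3R}\kappa^{(t)}(H)\,dt+\e^{-R}\le C\sup_{[R/J,JR]}U_H+C\e^{-cR}\le CU_H(R)^\theta .
\]
Here we also used $U_H(R)\ge\e^{-\delta R}$. As $p_H(2R)\ge p_H(R)^2$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Let $\chi$ be the exponent sum of the first generator of $\F_2$. For small $s$ there is a linear system with $c_\Phi(g)^s=3^{-|g|}\e^{-\chi(g)}$.

Let $\mathbb P$ be the uniform measure on infinite reduced words. Apply Lemmas \ref{lem:coset} and \ref{lem:normal} to the word length. They show that $\sum_{h\in N}3^{-|h|}=\infty$, and that the prefix of length $n$ lies in any given coset of $N$ with probability at most $C/n$.

The process $\chi(\omega_1\cdots\omega_n)+\frac12\chi(\omega_n)$ is a martingale with bounded increments and conditional variances bounded below. By the usual gambler's ruin estimate, $\chi$ stays below $y\ge1$ for $n$ steps with probability at most $Cy/\sqrt n$.

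Fix $\gamma$. Let $\mathcal A_n$ be the set of words of length $n$ in $N\gamma$ all of whose prefixes have $\chi<3\log n$. Apply the last estimate to the first third and to the inverse of the last third, and the coset estimate to the middle third. This shows that $\mathcal A_n$ has probability at most $C_\gamma n^{-2}\log^2n$. So
\[
\sum_{v\in\mathcal A_n}F(v)\le C_\gamma n^{a-2}\log^2n .
\]
Let $\mathcal B_n$ be the set of prefix-minimal words of length at most $n$ with $\chi\ge3\log n$. Their cylinders are disjoint, so $\sum_{v\in\mathcal B_n}F(v)\le Cn^{a-3}$.

Both bounds are summable in $n$ for $a<1$. An infinite word with infinitely many prefixes in $N\gamma$ has a prefix in $\mathcal A_n\cup\mathcal B_n$ for infinitely many $n$. Hence $\mathfrak m_F(\Lambda(N))=0$.

\smallskip
(2) Take $\F_3=\langle a,b_1,b_2\rangle$ with equal ratios. Choose $s$ with $c_\Phi(g)^s=3^{-|g|}$, and let $\psi$ be unbounded. Let $T_j$ be the Stallings graph of $H_j:=\langle b_1^ib_2b_1^{-i}:|i|\le j\rangle$, and put $P_j:=\sum_{\id\ne h\in H_j}3^{-|h|}$. Each $P_j$ is finite, since $H_j$ is finitely generated of infinite index in $\langle b_1,b_2\rangle$. Also $P_j\to\infty$, since $\bigcup_jH_j$ is normal in $\langle b_1,b_2\rangle$ with quotient $\Z$.

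To a ray of $a$-edges starting at $o$ we attach graphs $T_{j_k}$ at distances $m_k$. Let $H$ be the fundamental group of the result. Let $X_k$ be the finite part up to and including $T_{j_k}$, with $X_0=\{o\}$ and $m_0=0$. Let $w_k$ be the sum of $3^{-\text{length}}$ over all reduced paths in $X_k$.

Suppose that $w_{k-1}<\infty$. Then reduced paths in the finite graph $X_{k-1}$ grow at a rate less than $3$, so their sum of $F$ is finite too. Given a large $j_k$, choose $m_k$ with
\[
\frac1{18w_{k-1}}<9^{-(m_k-m_{k-1})}P_{j_k}\le\frac1{2w_{k-1}}.
\]
The middle term is the total weight of one excursion from $X_{k-1}$ into the new branch. Hence $w_k<\infty$.

As $j_k\to\infty$ we have $m_k\to\infty$. So for $j_k$ large, the elements $a^{m_k}ha^{-m_k}$ with $\id\neq h\in H_{j_k}$ contribute at least $1$ to $\sum_HF$. At the same time, the reduced paths from $o$ stopped on first reaching $T_{j_k}$ have $\sum F\le2^{-k}$.

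Thus $\sum_HF=\infty$. A word in $\Lambda(H)$ either stays in some $X_k$ or reaches every $T_{j_k}$, and both sets are $\mathfrak m_F$-null.

\smallskip
(3) Take equal ratios and $\F_4/N=Q=(\Z/2\Z)\wr\Z^3$, and regard $\psi$ as a function of word length. Here $-\log p_N(t)\asymp t^{3/5}$ \cite{PS02}, and simple random walk on $Q$ has positive entropy \cite{KV}.

For $x\in Q$ let $G(x):=\sum_{g\in x}K(g)$, and put $A_n:=\{x:G(x^{-1})\ge\e^{-n^{0.7}}\}$. By Lemmas \ref{lem:coset} and \ref{lem:normal}, words longer than $n^2$ contribute at most $C\e^{-cn^{1.2}}$ to $G(x^{-1})$. So $\#A_n\le Cn^2\e^{n^{0.7}}$.

By the Shannon theorem of \cite{KV}, the walk is in $A_n$ after $n$ steps with probability tending to $0$. Its law on $\F_4$ is a mixture of uniform measures on spheres. Hence there are $T(n)\le n$ with $T(n)\to\infty$ and
\[
\eta_n:=\sum_{|v|=T(n),\ Nv\in A_n}K(v)\longrightarrow0 .
\]
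Put $u_n:=\sum_{h\in N,\,|h|>2T(n)}K(h)$. Then $u_n\to0$ and $u_n\ge\e^{-Cn^{3/5}}$, by Lemma \ref{lem:normal}.

Choose $n_k$ increasing very fast, and put $T_k:=T(n_k)$. Let $\psi=1/u_{n_k}$ on $[2T_k,T_{k+1}]$, and interpolate $\log\psi$ linearly in between. Then $\log\psi$ is non-decreasing with slopes tending to $0$; here we take $T(n)\ge n/2$, as we may since the walk on $\F_4$ has speed $3/4$. Each interval $(2T_k,T_{k+1}]$ contributes at least $1/2$ to $\sum_NF$, so the series diverges.

Let $g\in N\gamma$ with $T_k<|g|\le T_{k+1}$, and let $v$ be its prefix of length $T_k$. Cover $[g]$ by $[v]$ if $Nv\in A_{n_k}$, and by itself otherwise. Since $G(x\gamma)\le C_\gamma G(x)$, the total cost is at most
\[
\eta_{n_k}/u_{n_{k-1}}+C_\gamma\e^{-n_k^{0.7}}/u_{n_k}.
\]
This is summable in $k$, so the radial limit set is $\Hf$-null.
\end{proof}

\section{Kleinian Groups}\label{sec:klein}

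In this section $\Gamma$ is a non-elementary convex cocompact Kleinian group acting on the hyperbolic ball $(\mathbb D^{m+1},d)$, with exponent of convergence $\delta$. It need not be of Schottky type, and it may be cocompact. We write $L_{\mathrm r}(N)$ for the radial limit set of a subgroup $N$ in the boundary sphere. We define $p_H$ using any finite symmetric generating set of $\Gamma$.

\begin{thm}
\begin{enumerate}
\item Let $N$ be an infinite normal subgroup of $\Gamma$ and let $f$ be admissible. Then
\[
\Hf(L_{\mathrm r}(N))=0\quad\text{if and only if}\quad\sum_{h\in N}f\big(\e^{-d(0,h(0))}\big)<\infty .
\]
The remaining assertions of Theorem \ref{thm:law} and Corollary \ref{cor:main} hold for $L_{\mathrm r}(N)$ and $\Gamma/N$.
\item There is $C$ such that for every subgroup $H$ of $\Gamma$ and all $R\ge1$,
\[
C^{-1}p_H(R)^C\le\e^{-\delta R}\,\#\{h\in H:d(0,h(0))\le R\}\le C\,p_H(R)^{1/C}.
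\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $\ell(g):=d(0,g(0))$, which is symmetric. The orbit map is a quasi-isometric embedding. So $\Gamma$ is hyperbolic, (L1) holds, $\partial\Gamma$ is identified with the limit set, and $\Lambda(N)$ is identified with $L_{\mathrm r}(N)$. Property (L3) follows from Sullivan's shadow lemma \cite{Sul}.

Let $\langle x,y\rangle$ be the hyperbolic Gromov product of $x(0)$ and $y(0)$ at $0$. It is at least $c(x|y)-C$. By strong hyperbolicity \cite{NS},
\[
|\e^{-\langle a^{-1},x\rangle}-\e^{-\langle a^{-1},y\rangle}|\le\e^{-\langle x,y\rangle}.
\]
Since $\ell(ax)-\ell(x)=\ell(a)-2\langle a^{-1},x\rangle$ and $0\le\langle a^{-1},x\rangle\le\ell(a)$, this gives (L2).

Finally, $[v]$ has Euclidean diameter at most $C\e^{-\ell(v)}$. Rays to two limit points at distance at most $r$ stay close up to time $\log(1/r)$. So a subset of the limit set of diameter $r$ is covered by at most $C$ sets $[v]$ with $\ell(v)=\log(1/r)+O(1)$. Hence $\Hf(L_{\mathrm r}(N))\asymp\mathfrak m_F(\Lambda(N))$.

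The proofs of Theorem \ref{thm:law}, Corollary \ref{cor:main} and Theorem \ref{thm:count}(3) used nothing else about $\Gamma$ and $\ell$.
\end{proof}

\end{document}
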